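\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[top=3cm,bottom=3.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\Z{\mathbb Z}
\def\P{\mathbf P}
\def\E{\mathbf E}
\def\1{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Monotone percolation without insertion tolerance]{Uniqueness and indistinguishability of infinite clusters in monotone percolation models without insertion tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study percolation models that are increasing functions of an independent input on a unimodular quasi-transitive graph. A local change of the input may alter such a model at infinitely many places. We prove that if these alterations are connected to the place of the change, then the infinite clusters are indistinguishable, and on amenable graphs there is at most one. This holds at every parameter, the critical one included, and covers entanglement percolation, bootstrap percolation and the toppled sites of sandpiles. For any increasing model in which neighbors can be connected, we prove that nonamenable clusters are always indistinguishable, and that both conclusions hold outside a countable set of parameters. Exceptional parameters can occur: we construct an increasing long-range model on $\Z$ with infinitely many distinguishable infinite clusters. Our proof of indistinguishability replaces the random walk argument of Lyons and Schramm by a small resampling of the input.
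\end{abstract}

\maketitle

\section{Introduction}

An invariant percolation is \emph{insertion-tolerant} if opening a fixed finite set of sites or edges changes its law in an absolutely continuous way. The two basic theorems on infinite clusters rest on this property. The argument of Burton and Keane \cite{BK} shows that on an amenable transitive graph there is at most one infinite cluster, see also \cite{GKN,LP}. Lyons and Schramm \cite{LS} proved that on a unimodular transitive graph no invariant property holds for some infinite clusters and fails for others. Mu and Sapozhnikov \cite{MS} extended this to the occupied and vacant sets of Boolean models on symmetric spaces. There the tolerance is assumed of the driving point process, and a local change of that process has a local effect.

\smallskip

In many natural models the effect is not local. Examples are the $k$-core, the final state of bootstrap percolation, the toppled sites of a sandpile, and the entangled or rigid components of bond percolation. Each is an increasing function of independent variables, but changing one variable can start an infinite avalanche. For rigidity, uniqueness was proven by Holroyd \cite{Hol} on the triangular lattice outside a countable set of parameters, and by H\"aggstr\"om \cite{H03} on amenable graphs at all parameters. For entanglement, it was proven by Grimmett and Holroyd \cite{GH} for large $p$ and by H\"aggstr\"om \cite{H01} above the critical point. Recently, Panagiotis and Stauffer \cite{PS} proved it above the critical point for a class of monotone automata, answering a question from \cite{FMR} about sandpiles.

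Indistinguishability without insertion tolerance is known for spanning forests and several other specific models \cite{HN,Timar,EPT,BaKh}. It fails for general factors of i.i.d., although by a theorem of Chifan and Ioana \cite{CI} their non-hyperfinite clusters fall into countably many indistinguishable families, see also \cite{CMP}. In this paper we ask how far monotonicity can take the place of insertion tolerance in the theorems of Burton--Keane and Lyons--Schramm.

\smallskip

We begin with the setting. Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph, and $\Gamma$ is a closed unimodular group of automorphisms of $G$ with finitely many orbits. An \emph{input} is a pair $X=(\eta,\sigma)$ with a $\Gamma$-invariant law. Here $\eta\in\{0,1\}^V$ is a configuration of \emph{bits}, and the \emph{environment} $\sigma$ takes values in an arbitrary standard Borel $\Gamma$-space. Bits on edges are included by subdividing $G$. For finite $B\subset V$, we obtain $X^B$ from $X$ by \emph{raising} the bits in $B$ to $1$. The input is
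\begin{itemize}
\item \emph{insertion-tolerant} if the law of each $X^B$ is absolutely continuous with respect to that of $X$;
\item \emph{independent} if, given $\sigma$, the bits are independent and each equals $1$ with positive probability;
\item \emph{Bernoulli$(p)$} if the bits are i.i.d.\ with mean $p>0$ and independent of $\sigma$.
\end{itemize}
Each of these conditions implies the preceding one.

A \emph{monotone model} is a measurable equivariant map that assigns to every input a partition of $V$, which becomes coarser when $\eta$ increases. Its classes are called \emph{clusters}. The main examples are the connected components of a subgraph of $G$ that increases with $\eta$, but clusters need not be connected in $G$. A \emph{cluster property} is a measurable invariant set of pairs $(X,v)$ whose indicator is almost surely constant in $v$ on each cluster. A family of clusters is \emph{indistinguishable} if, for every cluster property, almost surely all its members have the property or none does.

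\begin{definition}\label{def:solid}
A finite set $B\subset V$ is \emph{solid} if, for every $X$, the set $B$ lies in a single cluster of $X^B$ and every other infinite cluster of $X^B$ is a cluster of $X$. The model has \emph{connected avalanches} if every finite set is contained in a solid set.
\end{definition}

The definition puts no bound on how much the cluster of $B$ grows when $B$ is raised.

\begin{theorem}[Uniqueness and indistinguishability]\label{thm:main}
Consider a monotone model with connected avalanches.
\begin{itemize}
\item[(a)] If $G$ is amenable and the input is insertion-tolerant, then almost surely there is at most one infinite cluster.
\item[(b)] If the input is independent, then the infinite clusters are indistinguishable.
\end{itemize}
\end{theorem}

Part (b) contains the Lyons--Schramm theorem for Bernoulli percolation, though not its version for dependent insertion-tolerant processes. Neither part assumes supercriticality, so both apply at a critical point, where the arguments of \cite{H01,PS} do not. To our knowledge, the critical cases of the following statements were open.

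\begin{corollary}\label{cor:examples}
At every parameter, there is almost surely at most one infinite cluster in each of the following models:
\begin{itemize}
\item[(a)] entanglement percolation on $\Z^3$, for every measurable translation invariant entanglement system in the sense of \cite{GH};
\item[(b)] the $k$-core of Bernoulli bond percolation on $\Z^d$, for $k\le d$;
\item[(c)] the toppled sites of the Abelian sandpile on $\Z^d$ with i.i.d.\ initial heights, and more generally the automata of \cite{PS} with i.i.d.\ initial configuration, which include bootstrap percolation.
\end{itemize}
\end{corollary}

As in \cite{LS,MS}, indistinguishability implies that uniqueness is monotone.

\begin{theorem}[Uniqueness monotonicity]\label{thm:monotonicity}
If a monotone model with connected avalanches has exactly one infinite cluster almost surely for Bernoulli$(p_1)$ input, then the same is true for Bernoulli$(p_2)$ input with $p_2>p_1$.
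\end{theorem}

We next drop all assumptions on avalanches. A model is \emph{gluing} if almost surely, for all $x,y\in V$, there is a finite $B$ such that $x$ and $y$ are in one cluster of $X^B$. Connected avalanches imply gluing. For Bernoulli input without environment, gluing only requires that any two neighbors be in one cluster with positive probability, because the existence of $B$ is a tail event.

Nonamenable clusters are defined in Section~\ref{sec:notation}. When the clusters are those of a subgraph of $G$, they include all clusters with positive Cheeger constant.

\begin{theorem}[Nonamenable clusters]\label{thm:nonamenable}
In a gluing monotone model with independent input, the nonamenable clusters are indistinguishable.
\end{theorem}

For example, suppose that $k$ exceeds the supremum of the average degrees of finite subgraphs of $G$. Then all clusters of a $k$-core are nonamenable. Such cores can be non-empty at their critical point \cite{CLR}.

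\begin{theorem}[Generic parameters]\label{thm:generic}
Suppose that a monotone model is gluing for Bernoulli$(p_0)$ input. For all but countably many $p>p_0$, the infinite clusters for Bernoulli$(p)$ input are indistinguishable, and there is at most one of them if $G$ is amenable.
\end{theorem}

For planar nearest-neighbor models there are no exceptional parameters. Unlike the theorem of Gandolfi, Keane and Russo \cite{GKR} for positively associated measures, the next result needs no reflection symmetry.

\begin{proposition}\label{prop:plane}
Let $0<p<1$. Let $\omega$ be a subgraph of $\Z^2$ that is an increasing, translation equivariant function of Bernoulli$(p)$ bits and contains each edge with positive probability. Then $\omega$ has at most one infinite cluster almost surely.
\end{proposition}

In general, however, exceptional parameters exist.

\begin{theorem}[Exceptional parameters]\label{thm:example}
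For every $p\in(0,1)$, there is a gluing monotone model on $\Z$, equivariant under translations, with the following properties. Its environment is a Poisson process, and the partition becomes coarser when points of this process are removed. For Bernoulli$(p)$ input, almost surely there are infinitely many infinite clusters, and exactly one of them has positive lower density.
\end{theorem}

Thus uniqueness and indistinguishability can both fail for a model that is monotone in all of its independent variables. In particular, connected avalanches in Theorem~\ref{thm:main}, nonamenability in Theorem~\ref{thm:nonamenable} and the exceptional set in Theorem~\ref{thm:generic} cannot be dispensed with. The example is long-range. We do not know whether exceptional parameters occur for subgraphs of $\Z^d$ with $d\ge3$.

\smallskip

We turn to the ideas of the proofs. The arguments of \cite{LS} and \cite{MS} run a random walk on a cluster, or on its forest of trifurcations, and make a pivotal modification near the walker. They need the modification to leave the past of the walk intact. An infinite avalanche may destroy this past, so we proceed differently.

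We compare $X$ with an input $X'$ in which a small fraction of the bits has been resampled. Most vertices of a nonamenable cluster belong to a \emph{core}, a set in which every vertex keeps a fixed proportion of its connections. A spectral estimate shows that almost surely no vertex of the core changes its type. This use of a small deformation and of the spectral gap of Bernoulli shifts is in the spirit of \cite{CI}. The new point is that the core increases with $X'$. Hence raising bits cannot change the type of a nonamenable cluster, whatever avalanche follows, and Theorem~\ref{thm:nonamenable} is immediate.

For Theorem~\ref{thm:main}, we show that non-uniqueness makes every infinite cluster nonamenable. We build a graph on \emph{junctions}, modelled on the forests of trifurcations in \cite{BLPS,MS}. Because of avalanches, the branches at different junctions can cross. After one branch per junction is discarded, they do form a laminar family, and this is enough for a count in the style of \cite{BK}.

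\smallskip

Unimodularity enters only through the following standard fact \cite[Section~8.2]{LP}.

\begin{lemma}[Mass-transport principle]\label{l:mtp}
There is a random vertex $o$, taking one value in each orbit with positive probability, such that $\E\sum_v\phi(o,v)=\E\sum_v\phi(v,o)$ for every diagonally invariant $\phi:V\times V\to[0,\infty]$.
\end{lemma}

The paper is organized as follows. Section~\ref{sec:notation} introduces networks and nonamenable clusters. Section~\ref{sec:stability} proves Theorem~\ref{thm:nonamenable}. The graph of junctions is constructed in Section~\ref{sec:junctions}. In Section~\ref{sec:main}, we deduce Theorems~\ref{thm:main} and \ref{thm:monotonicity} and Corollary~\ref{cor:examples}. Section~\ref{sec:generic} contains the proofs of Theorem~\ref{thm:generic} and Proposition~\ref{prop:plane}. Section~\ref{sec:example}, on Theorem~\ref{thm:example}, can be read on its own.

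\section{Definitions and notation}\label{sec:notation}

The root $o$ of Lemma~\ref{l:mtp} is independent of everything else. We apply that lemma to expectations of random transports, for which only invariance in law is needed.

The \emph{subdivision} $\widehat G$ has vertex set $V\cup E$, each edge being adjacent to its two endpoints. The group $\Gamma$ acts on $\widehat G$ with finitely many orbits, and $\widehat G$ is amenable if and only if $G$ is.

A \emph{network} is a symmetric function $a=a_X:V\times V\to[0,\infty)$ that depends measurably and equivariantly on $X$, vanishes on pairs in different clusters, and satisfies $\E\, m(o)<\infty$, where $m(v)=\sum_u a(u,v)$. Its \emph{support} is $\{v:m(v)>0\}$. It has \emph{spectral radius at most $\rho$} if almost surely
\begin{equation}\label{eq:radius}
\sum_{u,v}a(u,v)g(u)g(v)\le\rho\sum_v m(v)g(v)^2\qquad\text{for all }g:V\to[0,\infty).
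\end{equation}
It is \emph{nonamenable} if this holds with a constant $\rho<1$. Given a countable family of nonamenable networks, we call a cluster \emph{nonamenable} if it meets the support of one of them. Theorem~\ref{thm:nonamenable} holds for every such family.

We use two standard facts about spectral radii \cite[Section~6.2]{LP}. First, Cheeger's inequality says that if
\begin{equation}\label{eq:cheeger}
\sum_{u,v\in T}a(u,v)\le(1-\iota)\sum_{v\in T}m(v)\qquad\text{for all finite }T\subset V,
\end{equation}
then \eqref{eq:radius} holds with $\rho=\sqrt{1-\iota^2}$. Second, let $p_n$ be the $n$-step kernel of the walk with transition probabilities $a(u,v)/m(u)$. If $a$ has spectral radius at most $\rho$, then the network $m(u)p_n(u,v)$ has the same function $m$ and spectral radius at most $\rho^n$.

\begin{lemma}\label{l:amenable}
If $G$ is amenable, then every nonamenable network vanishes almost surely.
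\end{lemma}

\begin{proof}
Let $(\Lambda_n)$ be a F\o lner sequence. Since $\E\,m(o)<\infty$,
\[
\E\sum_{u,v\in\Lambda_n}a(u,v)=\sum_{v\in\Lambda_n}\E\,m(v)-o(|\Lambda_n|).
\]
By \eqref{eq:radius} with $g=\1_{\Lambda_n}$, this forces $\sum_{v\in\Lambda_n}\E\,m(v)=o(|\Lambda_n|)$. Every orbit has positive lower density in $(\Lambda_n)$, so $\E\,m(v)=0$ for all $v$.
\end{proof}

\section{Stability of types}\label{sec:stability}

In this section, we show that raising finitely many bits does not change the type of a nonamenable cluster. We start with a form of the spectral gap of Bernoulli shifts.

\begin{lemma}\label{l:gap}
Let $a$ be a network with spectral radius at most $\rho$. Let $W=(W_v)_{v\in V}$ be i.i.d.\ and independent of $X$. If $h(v)=h(X,W,v)$ is bounded and equivariant, and $\E[h(v)\mid X]=0$ for all $v$, then
\[
\E\sum_u a(o,u)h(o)h(u)\le\rho\,\E\big[m(o)h(o)^2\big].
\]
\end{lemma}

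\begin{proof}
Given $X$, write $h(v)=\sum_S h_S(v)$ for the Hoeffding decomposition with respect to $W$. Here $S$ runs over the non-empty finite subsets of $V$, and $h_S(u)$ is conditionally orthogonal to $h_{S'}(v)$ whenever $S\ne S'$. Let $g_S(v)=\E[h_S(v)^2\mid X]^{1/2}$. By the Cauchy--Schwarz inequality, the left-hand side in the lemma is at most
\begin{align*}
\E\sum_S\sum_u a(o,u)g_S(o)g_S(u)
&=\E\sum_{S\ni o}\frac1{|S|}\sum_{u,v}a(u,v)g_S(u)g_S(v)\\
&\le\rho\,\E\sum_{S\ni o}\frac1{|S|}\sum_v m(v)g_S(v)^2
=\rho\,\E\sum_S m(o)g_S(o)^2 .
\end{align*}
Both equalities are instances of Lemma~\ref{l:mtp}, with the term indexed by $S$ shared equally among the vertices of $S$. The last expression equals $\rho\,\E[m(o)h(o)^2]$.
\end{proof}

\begin{proposition}\label{prop:stability}
Consider a monotone model with independent input. Let $a$ be a nonamenable network and $f$ the indicator of a cluster property. Almost surely, $f(X^B,v)=f(X,v)$ for every finite $B$ and every $v$ in the support of $a$.
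\end{proposition}

\begin{proof}
By passing to an $n$-step kernel, we may assume that the spectral radius is at most $\frac1{10}$. The network is evaluated at $X$ throughout the proof.

Let $\varepsilon>0$. Obtain $X'$ from $X$ by resampling each bit, independently with probability $\varepsilon$, from its conditional law given $\sigma$. Then $X'$ has the law of $X$, and it is a function of $X$ and an independent i.i.d.\ field $W$. Approximation by functions of $\sigma$ and finitely many bits gives
\begin{equation}\label{eq:noise}
\lim_{\varepsilon\to0}\P[\psi(X')\ne\psi(X)]=0\qquad\text{for every measurable $\{0,1\}$-valued }\psi.
\end{equation}

Let $D=\{v:f(X',v)\ne f(X,v)\}$. Call $v$ \emph{stable} if $\P[v\in D\mid X]\le\frac1{10}$; this depends only on $X$ and $\varepsilon$. Let $a^*(u,v)=a(u,v)$ if $u$ and $v$ are stable and lie in one cluster of $X'$, and let $a^*(u,v)=0$ otherwise. By \eqref{eq:noise}, Markov's inequality and dominated convergence,
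\[
\beta:=\E\sum_u\big(a(o,u)-a^*(o,u)\big)\longrightarrow0\qquad\text{as }\varepsilon\to0.
\]
Let $V_0$ be the support of $a$, and set
\[
V_{n+1}=\Big\{v\in V_n:\sum_{u\in V_n}a^*(u,v)\ge\tfrac13m(v)\Big\}.
\]
The \emph{core} is $\mathcal C=\mathcal C(X,X')=\bigcap_nV_n$. Its vertices are stable and satisfy
\begin{equation}\label{eq:core}
\sum_{u\in\mathcal C}a^*(u,v)\ge\tfrac13m(v),\qquad v\in\mathcal C.
\end{equation}

\smallskip
\emph{Step 1: the core is large.}
Let $R=V_0\setminus\mathcal C$. Put $t(v)=n$ for $v\in V_n\setminus V_{n+1}$ and $t(v)=\infty$ for $v\in\mathcal C$. For $v\in R$, we have $\sum_{u:t(u)\ge t(v)}a^*(u,v)<\frac13m(v)$. By Lemma~\ref{l:mtp},
\[
\E\Big[\sum_{u:t(u)<t(o)}a^*(u,o);\,o\in R\Big]
=\E\Big[\sum_{u\in R:t(u)>t(o)}a^*(u,o);\,o\in R\Big]\le\tfrac13\E[m(o);o\in R].
\]
Hence $\E[m(o);o\in R]\le\beta+\frac23\E[m(o);o\in R]$, that is, $\E[m(o);o\in R]\le3\beta$. It follows that $\P[v\in R]\to0$ as $\varepsilon\to0$, for every $v$.

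\smallskip
\emph{Step 2: almost surely $\mathcal C\cap D=\emptyset$.}
Let $A=\mathcal C\cap D$ and $\mu=\E[m(o);o\in A]$. If $a^*(u,v)>0$, then $u$ and $v$ share a cluster both in $X$ and in $X'$, so they are both in $D$ or both outside it. By \eqref{eq:core},
\[
\E\sum_u a(o,u)\1_A(o)\1_A(u)\ge\tfrac13\mu.
\]
Write $\1_A=g+h$ with $g(v)=\P[v\in A\mid X]$. Since $A$ consists of stable vertices of $D$, we have $g\le\frac1{10}$. Also $\E[m(o)h(o)^2]\le\E[m(o)g(o)]=\mu$. By Lemma~\ref{l:gap}, the left-hand side above equals
\[
\E\sum_u a(o,u)g(o)g(u)+\E\sum_u a(o,u)h(o)h(u)\le\tfrac1{10}\mu+\tfrac1{10}\mu.
\]
Thus $\mu=0$.

\smallskip
\emph{Step 3: raising bits.}
Given $X$, the bits of $X'$ are independent and each equals $1$ with positive probability. So the law of $(X,(X')^B)$ is absolutely continuous with respect to that of $(X,X')$, and Step 2 holds for the former pair as well. By monotonicity of the model, $\mathcal C(X,X')\subset\mathcal C(X,(X')^B)$. Therefore, almost surely,
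\[
f((X')^B,v)=f(X,v)\qquad\text{for all }v\in\mathcal C(X,X').
\]
Consequently,
\[
\P\big[m(v)>0,\ f(X^B,v)\ne f(X,v)\big]\le\P[v\in R]+\P\big[f((X')^B,v)\ne f(X^B,v)\big].
\]
By Step 1 and \eqref{eq:noise}, the right-hand side tends to $0$ with $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonamenable}]
Let $x$ and $y$ lie in the supports of two nonamenable networks. By gluing, they are in one cluster of $X^B$ for some finite $B$. By Proposition~\ref{prop:stability} and insertion tolerance, almost surely $f(X,x)=f(X^B,x)=f(X^B,y)=f(X,y)$.
\end{proof}

\section{Graph of junctions}\label{sec:junctions}

In this section, the model has connected avalanches and the input is insertion-tolerant. We prove the following.

\begin{proposition}\label{prop:junctions}
After independent labels are added to the environment, there is a countable family of nonamenable networks with the following property. Almost surely, if there are at least two infinite clusters, then every infinite cluster is nonamenable.
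\end{proposition}

\begin{definition}
Let $B$ be solid, with $\eta=1$ on $B$. A \emph{lowering at $B$} is an input $X_B$ that differs from $X$ only in bits of $B$. If, for some lowering, at least $k$ infinite clusters of $X_B$ meet $B$, then $B$ is a \emph{$k$-junction} and these clusters are \emph{branches} of $B$.
\end{definition}

Branches lie in the cluster of $B$ in $X$. If $k\ge2$, no branch of $B$ contains $B$. The next lemma describes how two junctions interact.

\begin{lemma}\label{l:two}
Let $B,B'$ be disjoint solid sets on which $\eta=1$. Let $X_B$ and $X_{B'}$ be lowerings at these sets, and let $X_{B,B'}$ be the result of performing both. Let $K$ be an infinite cluster of $X_B$ that meets $B$ and does not contain $B'$. Then $K$ is a cluster of $X_{B,B'}$, and $K\cup B$ lies in one cluster of $X_{B'}$.
\end{lemma}

\begin{proof}
Since $X_B=(X_{B,B'})^{B'}$ and $B'$ is solid, $K$ is a cluster of $X_{B,B'}$. Since $X_{B'}=(X_{B,B'})^B$, monotonicity puts $K$ inside a cluster of $X_{B'}$. This cluster meets $B$, so it contains $B$.
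\end{proof}

Give all finite subsets of $V$ independent uniform labels, independent of $X$. We use them to make choices in an equivariant way, and in particular to represent each finite set by one of its vertices. Fix a $\Gamma$-orbit $\mathcal B$ of solid sets. A set $B\in\mathcal B$ is \emph{selected} if its label exceeds those of the boundedly many other members of $\mathcal B$ that meet it. Selected sets are disjoint. Each $B\in\mathcal B$ is selected with the same positive probability, and sets that are far apart are selected independently.

\begin{lemma}\label{l:branches}
Let $k\ge2$. Almost surely, every branch of a selected $k$-junction contains a selected $k$-junction.
\end{lemma}

\begin{proof}
Call a branch \emph{barren} if it contains no selected $k$-junction. Let $K$ and $K'$ be barren branches of distinct selected $k$-junctions $B$ and $B'$, for the lowerings $X_B$ and $X_{B'}$. By Lemma~\ref{l:two}, $K\cup B$ lies in one cluster of $X_{B'}$. If $K$ met $K'$, this cluster would be $K'$, and $K'$ would contain $B$. Hence $K\cap K'=\emptyset$.

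Let each selected $k$-junction send unit mass to every vertex in the union of its barren branches. Every vertex receives at most $1$, whereas a junction with a barren branch sends infinite mass. By Lemma~\ref{l:mtp}, there are no barren branches.
\end{proof}

\begin{lemma}\label{l:network}
There is a nonamenable network whose support almost surely meets every selected $7$-junction in $\mathcal B$.
\end{lemma}

\begin{proof}
For each selected $7$-junction $B$, choose a lowering $X_B$ and seven of the corresponding branches. In each of these branches choose a selected $7$-junction, say the nearest one with ties broken by labels, and draw an arrow from $B$ to it. Identify junctions with their representing vertices, and let $a(u,v)$ be the number of arrows between $u$ and $v$. Then $m\ge7$ on the support, and $\E\,m(o)\le14$ by Lemma~\ref{l:mtp}.

Let $T$ be a finite set of selected $7$-junctions. We show that at most $3|T|$ arrows have both ends in $T$. This gives \eqref{eq:cheeger} with $\iota=\frac17$, and so proves the lemma.

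For a chosen branch $K$, let $T(K)$ be the set of members of $T$ contained in $K$. At each $B\in T$, declare one branch with maximal $|T(K)|$ \emph{heavy} and the other six \emph{light}.

We claim that there are no $B,B'\in T$ such that $B'$ lies in a light branch $K$ of $B$ and $B$ lies in a light branch $K'$ of $B'$. Otherwise, the heavy branch $H$ of $B$ does not contain $B'$. By Lemma~\ref{l:two}, $H\cup B$ then lies in one cluster of $X_{B'}$, which must be $K'$. Hence $|T(K')|\ge|T(H)|+1>|T(K)|$. By symmetry also $|T(K)|>|T(K')|$, a contradiction.

Now let $K$ and $K'$ be light branches of distinct $B,B'\in T$, with $T(K)\cap T(K')\ne\emptyset$. By the claim, we may assume that $K$ does not contain $B'$. Lemma~\ref{l:two} gives $K\cup B\subset K'$, so $T(K)\subsetneq T(K')$. Branches at the same junction are disjoint. Thus the non-empty sets $T(K)$ of light branches are distinct, and any two are nested or disjoint. There are at most $2|T|$ such subsets of $T$. Each arrow within $T$ comes from one of these branches or from one of the $|T|$ heavy ones.
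\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:junctions}]
Let $N(X)$ be the number of infinite clusters. We first show that $N\in\{0,1,\infty\}$ almost surely. An invariant event can be approximated by events that depend on $\sigma$ and finitely many bits, and these bits can be translated away from a given finite set $B$. So the event agrees almost surely with one that does not depend on the bits in $B$. By insertion tolerance, it follows that $N(X^B)=N(X)$ almost surely. But if $2\le N(X)<\infty$ and a solid set $B$ meets all infinite clusters, then $N(X^B)=1$.

Next, suppose that with positive probability $N=\infty$ and some infinite cluster $K$ contains no $7$-junction. Choose a solid set $B$ that, with positive probability, meets such a cluster $K$ and seven other infinite clusters, and is selected in its orbit. On this event, $B$ is a selected $8$-junction of $X^B$, with lowering $X$ and branch $K$. By insertion tolerance, Lemma~\ref{l:branches} applies to $X^B$. So $K$ contains an $8$-junction $B'$ of $X^B$ that is disjoint from $B$. Fix a lowering of $X^B$ at $B'$ with at least eight branches. At most one of them contains $B$. By Lemma~\ref{l:two}, the others remain clusters when the bits in $B$ are restored to their values in $X$. Hence $B'$ is a $7$-junction of $X$ inside $K$, a contradiction.

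So almost surely on $\{N\ge2\}$, every infinite cluster contains a $7$-junction, from some orbit $\mathcal B$. It then contains infinitely many $7$-junctions from $\mathcal B$: otherwise each of its vertices could share unit mass among finitely many of them, contrary to Lemma~\ref{l:mtp}. As the labels are independent of $X$, almost surely one of these junctions is selected. The networks of Lemma~\ref{l:network}, one for each of the countably many orbits, have the required property.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:monotonicity} and Corollary~\ref{cor:examples}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Proposition~\ref{prop:junctions} and Lemma~\ref{l:amenable}. For (b), note that the input remains independent when the labels are added to the environment. If there are at least two infinite clusters, then all of them are nonamenable by Proposition~\ref{prop:junctions}, and Theorem~\ref{thm:nonamenable} applies.
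\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotonicity}]
We use the argument of \cite{LS}. Let $\eta$ be Bernoulli$(p_2)$, and add an independent Bernoulli$(p_1/p_2)$ field $\tau$ to the environment. The product $\eta\tau$ is Bernoulli$(p_1)$. Containing an infinite cluster of $(\eta\tau,\sigma)$ is a cluster property, and almost surely exactly one cluster has it. By Theorem~\ref{thm:main}(b), there is no other infinite cluster.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
We verify that avalanches are connected and apply Theorem~\ref{thm:main}(a).

Let $\mathcal E$ be an invariant family of subgraphs of $G$ that is closed under unions of members with a common vertex. Assume that every finite subgraph is contained in a finite member. In bond percolation, the maximal open members of $\mathcal E$ are vertex-disjoint. Provided that they are measurable, they define a monotone model on $\widehat G$, in which all remaining vertices and edges are singletons.

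Let $B$ be the set of vertices and edges of a finite member of $\mathcal E$. In $X^B$, it lies in one cluster. Any other cluster uses no edge of $B$, so it is open, and maximal, already in $X$. Thus $B$ is solid. An entanglement system is such a family, since it is closed under these unions by definition and contains all finite connected graphs. So is the family of connected subgraphs of $\Z^d$ with minimum degree at least $k\le d$, since it contains all cubes of positive side length. This proves (a) and (b).

For (c), we may assume that a height is at least $2d$ with probability in $(0,1)$. Let $\eta_v$ indicate this event at $v$. Let the environment consist of independent samples, at every site, of the height conditioned on each of the two values of $\eta_v$, and use the sample indicated by $\eta_v$. If $B$ is finite and connected, then all of $B$ topples in $X^B$. Let $C$ be another cluster of toppled sites of $X^B$. No site outside $C$ and adjacent to it topples. So the topplings in $C$ use only grains that start in $C$, and they can be performed in $X$ too. Hence $C$ is a cluster of $X$, and $B$ is solid. For the automata of \cite{PS}, replace $2d$ by their occupation threshold. Their conditions D3 and D4, applied to the sites of $B$ one at a time, say that $B$ is solid.
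\end{proof}

\section{Proofs of Theorem~\ref{thm:generic} and Proposition~\ref{prop:plane}}\label{sec:generic}

For Theorem~\ref{thm:generic}, we place a model with connected avalanches between two parameters. Interpolations of this kind are used for uniqueness in \cite{PS}, and the passage from smaller to larger parameters is in the spirit of \cite{HP}.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Couple the Bernoulli fields $\eta_p$ in the standard monotone way, and call the clusters of $(\eta_p,\sigma)$ the $p$-clusters. The probability $\theta(p)$ that the $p$-cluster of $o$ is infinite is increasing in $p$, so it has countably many discontinuities. Let $p\in(p_0,1)$ be a continuity point. Then almost surely every infinite $p$-cluster contains an infinite $q$-cluster for all $q<p$ close enough to $p$. Fix a cluster property at parameter $p$, and fix $q\in(p_0,p)$. It suffices to show that all infinite $q$-clusters lie in $p$-clusters of the same type, and in a single $p$-cluster if $G$ is amenable.

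This claim depends only on the joint law of $(\eta_q,\eta_p,\sigma)$. We realize it as $\eta_p=\max(\eta_q,\zeta)$, where $\zeta$ is an independent Bernoulli$(r)$ field and $1-p=(1-q)(1-r)$. Let $\Delta$ be the maximal degree of $G$. For $v\in V$ and $e\in E$, take independent bits $\zeta_{v,e}$ with mean $\gamma\Delta^{-2d(v,e)}$, where $\gamma>0$ is so small that these means sum over $e$ to less than $r$. We can then write $\zeta_v=\max(\zeta^0_v,\sup_e\zeta_{v,e})$ with further independent bits $\zeta^0_v$.

By monotonicity, the model is gluing at $q$. For $e\in E$, let $B_e$ be the smallest ball around $e$ such that the endpoints of $e$ are in one cluster of $(\eta_q,\sigma)^{B_e}$. Put $\beta_e=\min_{v\in B_e}\zeta_{v,e}$. Given $(\eta_q,\sigma)$, the bits $\beta_e$ are independent, and each equals $1$ with positive probability. If $\beta_e=1$, then the endpoints of $e$ are in one $p$-cluster.

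Consider the model on $\widehat G$ with environment $(\eta_q,\sigma)$ and bits $\beta$, the bits on $V$ being set to $1$ and ignored. Its partition is generated by the $q$-clusters and by links from each $e$ with $\beta_e=1$ to its endpoints. The vertices and edges of any finite connected subgraph form a solid set, so this model has connected avalanches. On $V$, its partition lies between those into $q$-clusters and $p$-clusters. If $G$ is amenable, Theorem~\ref{thm:main}(a) now gives the claim about a single $p$-cluster.

For the claim about types, enlarge the environment by $\zeta^0$ and, for each $e$, by independent samples of $(\zeta_{v,e})_{v\in V}$ conditioned on $\beta_e=0$ and on $\beta_e=1$. Draw $\beta$ independently of these, given $(\eta_q,\sigma)$, and use the sample indicated by $\beta_e$. The input remains independent, and $\eta_p$ is now a function of it. So the type of the surrounding $p$-cluster is a cluster property of the model on $\widehat G$, and Theorem~\ref{thm:main}(b) applies.
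\end{proof}

The planar result is a comparison of fluctuations with boundary length, as in \cite{AW}.

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Suppose that with positive probability there are two infinite clusters. By gluing, they merge when finitely many bits are raised. Raising these bits one at a time, we find $x,y\in\Z^2$ such that the following event $A_z$ has probability $\alpha>0$, for every $z$: the vertices $z+x$ and $z+y$ are in distinct infinite clusters, which merge when the bit at $z$ is raised.

Let $\Lambda_n=[-n,n]^2$, and let $N_n\le8n$ be the number of clusters, singletons included, that meet its boundary. This is a decreasing function of the bits. If $A_z$ occurs and $z,z+x,z+y\in\Lambda_n$, then raising the bit at $z$ decreases $N_n$. Let $S_n$ be the number of such $z$.

Fix $T>0$. For $t\in[0,T]$, let $\P_t$ be the product measure with parameter $p+t/n$ in $\Lambda_n$ and $p$ elsewhere. By Russo's formula, $-\frac{d}{dt}\E_tN_n\ge\frac1n\E_tS_n$. The densities $d\P_t/d\P_0$ are bounded in $L^2(\P_0)$, uniformly in $t\le T$ and large $n$. By the ergodic theorem, $S_n/|\Lambda_n|\to\alpha$ in $L^2(\P_0)$. Hence $\E_tS_n=(4\alpha+o(1))n^2$ uniformly in $t\le T$. Integrating over $t$ gives $8n\ge(4\alpha+o(1))Tn$, which is false for $T>2/\alpha$.
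\end{proof}

\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

We construct the partition by successive coarsenings. At each step, a finite class grows with probability at least of order $ce^{-c}$, while it joins any prescribed other class with probability at most of order $e^{-c}$. We choose $c=c_k$ so that the first probabilities have an infinite sum and the second a small one.

\smallskip

Let $\Pi$ be a partition of $\Z$. A finite set is \emph{closed} if it is a union of classes of $\Pi$. If $N(W)$ is the number of classes contained in a finite set $W$, then $W$ has $2^{N(W)}$ closed subsets. Suppose that we are given a family of finite sets, called \emph{offers}. The closed offers are called \emph{cuts}. Define $\Pi'$ by declaring $x$ and $y$ equivalent if every cut contains both or neither.

The partition $\Pi'$ is coarser than $\Pi$. It becomes coarser when $\Pi$ does, and also when offers are removed. The points in no cut form one class, the \emph{sea} of $\Pi'$. It contains all infinite classes of $\Pi$, and all other classes of $\Pi'$ are finite.

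The offers are random and independent of $\Pi$. Their law has parameters $b,M,L\in\mathbb N$, $s\in(0,1)$ and $\kappa>0$. Let $I=\{0,\dots,b-1\}$, and let $Y_1,\dots,Y_M$ be i.i.d.\ and uniform on $\{1,\dots,L\}$. Define a measure $w$ on finite sets, called \emph{windows}, by
\[
w(W)=\kappa\sum_{z\in\Z}\P\Big[\bigcup_{i=1}^M(z+Y_i+I)=W\Big].
\]
Let $\nu(dt)$ be the multiple of $t^{-1-s}dt$ on $(0,\infty)$ for which $\int(1-e^{-t})\,\nu(dt)=1$. By scaling, $\int(1-e^{-nt})\,\nu(dt)=n^s$. Take a Poisson process of pairs $(W,t)$ with intensity $w\otimes\nu$. Each pair offers each subset of $W$ an independent Poisson$(t)$ number of times. Given $\Pi$, the following hold.
\begin{itemize}
\item[(P1)] The pairs with window $W$ that offer at least one of $n$ given subsets of $W$ have intensity $w(W)n^s$. In particular, those that offer a cut have intensity $w(W)2^{sN(W)}$. We call these pairs, and their windows, \emph{active}.
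\item[(P2)] The number $J$ of cuts offered by an active pair is almost surely finite, and its law depends only on $s$. Given $J$, these cuts are independent and uniform among the closed subsets of $W$.
\end{itemize}

\begin{lemma}\label{l:step}
Let $\Pi$ be stationary and ergodic, and suppose that the class $K$ of $0$ is finite with positive probability. For every $c\ge1$, the parameters can be chosen so that, outside an event of probability at most $e^{-c}$, if $K$ is finite then
\begin{itemize}
\item[(a)] $\P[\text{no cut contains $0$ but not $y$}\mid\Pi]\le2e^{-c}$ for every $y\notin K$;
\item[(b)] $\P[\text{the class of $0$ in $\Pi'$ is larger than $K$}\mid\Pi]\ge\frac12ce^{-c}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $b$ so large that $\P[N(I)\ge1]>0$ and $\P[b/(20c)<\operatorname{diam}K<\infty]\le\frac12e^{-c}$. Put
\[
s=\frac1{100\,bc},\qquad\varphi=\E\,2^{sN(I)},\qquad\pi=\varphi^{-1}\E\big[2^{sN(I)};N(I)\ge1\big]>0.
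\]
Next choose $M$ so that
\begin{equation}\label{eq:M}
\E\big(1-\pi e^{-c-1}2^{-J}\big)^{M-1}\le\tfrac14,
\end{equation}
and put $\kappa=c/(Mb\varphi^{M-1})$. Finally we let $L\to\infty$. Below, $o(1)$ denotes a quantity that tends to $0$ in probability in this limit.

For a finite class $K'$, let $\lambda(K')=\sum_{W\supset K'}w(W)2^{sN(W)}$ be the intensity of active windows containing it. The windows containing $0$ have $w$-mass at most $\kappa Mb$, and $2^{sN(W)}\le2^{sMb}$. Neither bound depends on $L$.

Apart from a mass $o(1)$ of these windows, the $M$ intervals $z+Y_i+I$ are at mutual distance at least $b$, and no finite class meets two of them. For such a window, $N(W)$ is the sum of the values of $N$ on its intervals, and $W$ contains $K$ if and only if one of its intervals does. Given the index $i$ and the position of that interval, and given $Y_i$, the other $M-1$ positions are independent and uniform on a segment of length $L$. By the ergodic theorem, when $K$ is finite,
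\begin{equation}\label{eq:lambda}
\lambda(K)=\frac cb\sum_{x:\,K\subset x+I}2^{sN(x+I)}+o(1).
\end{equation}
The same computation shows that, under the weights $w(W)2^{sN(W)}$, the other $M-1$ intervals contain a class asymptotically independently, each with probability $\pi$.

The main term in \eqref{eq:lambda} is at most $c2^{sb}\le c+\frac1{20}$. If $\operatorname{diam}K\le b/(20c)$, it is also at least $c-\frac1{20}$. We may therefore work on the event $|\lambda(K)-c|\le\frac1{10}$.

A window $W\supset K$ has at least $2^{N(W)-2}$ closed subsets that contain $0$ but not $y$. By (P1), the probability in (a) is at most $\exp(-4^{-s}\lambda(K))\le2e^{-c}$.

For (b), note that the class of $0$ grows on the following event. Exactly one active window contains $K$, and this window contains a class $K'\ne K$ that lies in no other active window and is not separated from $K$ by the cuts of the window. Call a finite class \emph{free} if no active window contains it. By the Mecke formula and (P2), the conditional probability of this event is
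\begin{equation}\label{eq:mecke}
\sum_{W\supset K}w(W)2^{sN(W)}q(W).
\end{equation}
Here $q(W)$ is the conditional probability that $K$ is free, and that some free class $K'\ne K$ in $W$ is not separated from $K$ by $J$ independent uniform closed subsets of $W$.

Pick one class in each of the other intervals of $W$ that contains a class. The active windows containing two given points at distance at least $b$ have intensity at most $2^{sMb}\kappa M^2b^2/L$. So the events that $K$ and the picked classes are free are asymptotically independent. The class $K$ is free with probability $e^{-\lambda(K)}$. By \eqref{eq:lambda} and stationarity, apart from windows of mass $o(1)$, each picked class is free with probability at least $e^{-c-1}$. Given $J$, each picked class independently fails to be separated from $K$ with probability $2^{-J}$. By \eqref{eq:M}, the sum \eqref{eq:mecke} is therefore at least
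\[
\tfrac34\lambda(K)e^{-\lambda(K)}-o(1)\ge\tfrac35ce^{-c}-o(1).
\]
Taking $L$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $c_k=\log(k\log^2k)$, so that $\sum e^{-c_k}<\infty$ and $\sum c_ke^{-c_k}=\infty$. Choose $k_0\ge3$ with $\sum_{k\ge k_0}3e^{-c_k}\le\frac12$. Let $\Pi_{k_0}$ be generated by joining $x$ to $x+1$ whenever $\eta_x=1$. For Bernoulli$(p)$ bits, all its classes are finite.

Inductively, let $\Pi_{k+1}=\Pi_k'$. We use a new independent family of offers, with the parameters given by Lemma~\ref{l:step} for the law of $\Pi_k$ and $c=c_k$. The lemma applies at every step. Indeed, $\Pi_k$ is a factor of i.i.d., hence ergodic. Moreover, by (a), the origin enters the sea at step $k$ with probability at most $3e^{-c_k}$, so it ever does so with probability at most $\frac12$.

With the parameters fixed, the construction makes sense for every $\eta$. Let $\Pi_\infty$ be the increasing limit of the $\Pi_k$. It is a monotone model whose environment consists of the Poisson processes of offers, and it becomes coarser when points are removed. It is gluing because it is coarser than $\Pi_{k_0}$.

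Now let $\eta$ be Bernoulli$(p)$. The seas of the $\Pi_k$ are nested, and their union $S$ is a cluster of $\Pi_\infty$. By (P1), with positive probability no offer of the first step contains $0$. So $S$ has positive density, and this density is at most $\frac12$.

By the Borel--Cantelli lemma, only finitely many of the exceptional events of Lemma~\ref{l:step} occur. On $\{0\notin S\}$, the conditional probabilities in (b) therefore have an infinite sum. By L\'evy's extension of the Borel--Cantelli lemma, the class of $0$ then grows infinitely often. Thus all clusters of $\Pi_\infty$ are infinite.

Let $\tau(y)$ be the probability that $0\notin S$ and $y$ is in the cluster of $0$. By (a), for every $k$,
\[
\tau(y)\le\P\big[\text{the class of $0$ in $\Pi_k$ is finite and contains $y$}\big]+\sum_{j\ge k}3e^{-c_j}.
\]
Hence $\tau(y)\to0$ as $|y|\to\infty$. By Fatou's lemma, every cluster other than $S$ has lower density $0$.

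Finally, the number of clusters is almost surely constant by ergodicity. Suppose that there are only $j<\infty$ clusters besides $S$. The complement of $S$ has density at least $\frac12$, so the Cauchy--Schwarz inequality gives $\sum_{x,y=1}^n\tau(y-x)\ge n^2/(4j)$ for all $n$. This contradicts $\tau(y)\to0$.
\end{proof}

\end{document}
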